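\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ACL}{ACL}
\newcommand{\Td}[1]{\mathcal{T}_{\dv,#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Multivariate Stein kernels from a single antiderivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the existence theorem for multivariate Stein
kernels of Mijoule, Rai\v{c}, Reinert and Swan. The original proof imports a
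vector field from the work of Artstein, Ball, Barthe and Naor on the
monotonicity of entropy. Here a suitable field is written down using one
antiderivative of the density. It has at most two nonzero components in any
dimension, and its divergence is computed in one line. The argument needs only
the fundamental theorem of calculus, Fubini's theorem and the Cauchy--Schwarz
inequality, and it works under weaker assumptions. The field is continuously
differentiable whenever any solution is. A second explicit formula yields a
field which is also integrable.
\end{abstract}

\section{Introduction}

Stein's method compares probability distributions by means of integration by
parts. For a random vector $X$ in $\R^d$ with mean $\nu$, a \emph{Stein kernel}
is a matrix-valued function $\boldsymbol\tau$ which plays the part of the
covariance matrix in the Gaussian integration by parts formula:
\begin{equation}\label{eq:identity}
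  \E[\boldsymbol\tau(X)\nabla g(X)]=\E[(X-\nu)g(X)],
  \qquad g\in\Cont_{\mathrm c}^\infty(\R^d).
\end{equation}
The distance from $\boldsymbol\tau$ to a constant matrix controls the distance
from $X$ to a Gaussian vector, see \cite{LNP}.

On the line the kernel is given by a classical integral formula \cite{Stein},
and the question of existence is settled in \cite{Dobler}. In higher dimensions
kernels are not unique. They are obtained from a Poincar\'e inequality in
\cite{CFP} and from moment maps in \cite{Fathi}. Mijoule, Rai\v{c}, Reinert and
Swan \cite[Theorem~4.12]{MRRS} show that a smooth positive density satisfying
some integrability conditions has a kernel whose diagonal entries are the
kernels of its marginals; an earlier version is \cite[Theorem~6.5]{MRS}. The
aim of this note is to give a simpler proof of that theorem.

\subsection{Stein kernels from marginal kernels}

Let $p$ be the probability density function (pdf) of $X$, and let $\rho_i$ and
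$\tau_i$ be the score function and the Stein kernel of the $i$th marginal. The
substance of the theorem is the existence of a vector field $w$ with
\begin{equation}\label{eq:field}
  w_i\equiv1,\qquad \dv(pw)=\rho_i(x_i)\,p .
\end{equation}
The product rule then shows that $\tau_i(x_i)w$ can serve as the $i$th row of a
Stein kernel.

In \cite{MRRS} the field is taken from the equality case of the variational
formula for the Fisher information of a marginal \cite[Theorem~4]{ABBN}, which
rests on solving a divergence equation in each hyperplane orthogonal to $e_i$.
An explicit version is recorded in \cite[Remark~4.13]{MRRS}. Its $d-1$ unknown
components are built from successive partial marginals, conditional densities
and distribution functions, and the verification is omitted there. We know of
no other proof of the theorem.

Our observation is that \eqref{eq:field} is a single equation, so one unknown
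component is enough. For $i=1$ and $d\geq2$ we take
\begin{equation}\label{eq:formula}
  w=e_1+\frac{\rho_1(x_1)\,U-\partial_1U}{p}\,e_2,
  \qquad
  U(x)=\int_0^{x_2}p(x_1,s,x_3,\dots,x_d)\,\dl s .
\end{equation}
The closest earlier construction is the bivariate formula of
\cite[Lemma~4.7]{MRRS}, itself inspired by \cite{BBN}. That formula integrates
from $-\infty$. Starting from $0$ instead removes all questions of convergence
and of regularity of the integral, and the coordinates $x_3,\dots,x_d$ can then
be carried along as parameters. The final use of the product rule is the same
as in \cite{MRRS}.

\subsection{Overview of the paper}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:kernels}
contains the theorem and its complete proof. The only other theorem in
\cite{MRRS} is a Wasserstein bound whose proof is already a few lines long. We
include it in Section~\ref{sec:wass} for completeness, without claiming a
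simplification. Appendix~\ref{sec:app}, which the proof does not use, treats
two properties that the existence theorem does not assert: continuous
differentiability and integrability. Statement numbers for \cite{MRRS} refer to
the arXiv version.

\section{Notations and function spaces}\label{sec:notation}

We write $e_1,\dots,e_d$ for the standard basis of $\R^d$, $\norm{\cdot}$ for
the Euclidean norm, $\partial_e$ for the derivative along a unit vector $e$,
and $\partial_i=\partial_{e_i}$. For a pdf $p$ and a vector field $w$ we set
$\Td{p}w=\dv(pw)/p$. On matrix-valued functions this operator acts row by row.

The pdf of $X_i$, obtained by integrating out the other coordinates, is denoted
by $p_i$ and its mean by $\nu_i$. Its score function and Stein kernel are
\[
  \rho_i(t)=\frac{p_i'(t)}{p_i(t)},\qquad
  \tau_i(t)=\frac1{p_i(t)}\int_{-\infty}^t(\nu_i-s)\,p_i(s)\,\dl s .
\]

A Borel function $u$ on an open set is in $\ACL$ if, for every unit vector $e$,
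it is locally absolutely continuous on almost every line parallel to $e$. It is
in $\ACL^1_\loc$ if, in addition, each point has a neighbourhood on which every
$\partial_eu$ is integrable. We use the definition of
\cite[Definition~3.20]{MRRS}.

\begin{definition}[Directional Stein kernel]\label{def:kernel}
Let $p$ be a positive pdf on $\R^d$. A vector field $\tau$ is a \emph{Stein
kernel for $p$ in direction $e_i$} if the components of $p\tau$ are in
$\ACL^1_\loc(\R^d)$ and $\Td{p}\tau(x)=\nu_i-x_i$ for almost every $x$.
\end{definition}

If each row of $\boldsymbol\tau$ is a kernel in the corresponding direction,
then \eqref{eq:identity} follows by integrating by parts along coordinate
lines.

Let $\Reg\subseteq\ACL^1_\loc(\R^d)$ be the class of continuous functions $u$
that are absolutely continuous on every compact segment and have
$\partial_eu\in L^1_\loc(\R^d)$ for every $e$. It contains $\Cont^1(\R^d)$, as
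well as $x\mapsto a(x_1)$ for every locally absolutely continuous
$a\colon\R\to\R$. It is closed under sums and, since continuous functions are
locally bounded, under products.

\section{Existence and construction of Stein kernels}\label{sec:kernels}

The following is \cite[Theorem~4.12]{MRRS}, where $w(x)$ is written
$\tau_i^{(d)}(x\mid x_i)$ and $\tau_i$ is written $\tau_i^{(1)}$.

\begin{theorem}\label{th:main}
Let $p\colon\R^d\to(0,\infty)$ be a $\Cont^2$ pdf with finite variance such
that
\[
  \int\frac{\norm{\nabla p}^2}{p}<\infty
  \qquad\text{and}\qquad
  \int\norm{\nabla^2p}<\infty .
\]
For each $i=1,\dots,d$ there is a vector field $w$ with $w_i\equiv1$ such that
\[
  \Td{p}w(x)=\rho_i(x_i)
\]
and $x\mapsto\tau_i(x_i)w(x)$ is a Stein kernel for $p$ in direction $e_i$. In
particular, the $i$th component of this kernel is the marginal kernel
$\tau_i(x_i)$.
\end{theorem}

\begin{proof}
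If $d=1$, take $w=1$. Otherwise relabel the coordinates so that $i=1$, and
write $x=(t,y)\in\R\times\R^{d-1}$.

\emph{The marginal.} The functions $p$, $\partial_1p$ and $\partial_1^2p$ are
integrable, the second by the Cauchy--Schwarz inequality. For $k=0,1$ and
$a,b\in\R$,
\begin{equation}\label{eq:ftc}
  \partial_1^kp(b,y)-\partial_1^kp(a,y)
  =\int_a^b\partial_1^{k+1}p(t,y)\,\dl t .
\end{equation}
By Fubini's theorem the right-hand side is integrable in $y$, and
$\partial_1^kp(t,\cdot)$ is integrable for some $t$, hence for every $t$.
Integrating \eqref{eq:ftc} in $y$ shows that
$\int\partial_1p(t,y)\,\dl y$ is absolutely continuous in $t$ and is the
derivative of $p_1$. As $p_1>0$, it follows that $\rho_1$ is locally absolutely
continuous and that $\tau_1\in\Cont^1(\R)$, with
\begin{equation}\label{eq:ode}
  \tau_1'+\tau_1\rho_1=\frac{(\tau_1p_1)'}{p_1}=\nu_1-t .
\end{equation}

\emph{The field.} Define $U$ and $w$ by \eqref{eq:formula}. Then $U\in\Cont^2$
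and $\partial_2U=p$, so at every point
\[
  \dv(pw)=\partial_1p+\partial_2(\rho_1U-\partial_1U)
         =\partial_1p+\rho_1p-\partial_1p=\rho_1p .
\]
Since $\tau_1$ depends only on $t$ and $w_1=1$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:product}
  \dv(\tau_1pw)=\tau_1'p+\tau_1\dv(pw)=(\nu_1-t)\,p .
\end{equation}
Finally, $\tau_1p$ and $\tau_1(\rho_1U-\partial_1U)$ are sums of products of
$\rho_1(t)$ and $\Cont^1$ functions. Thus all components of $\tau_1pw$ lie in
$\Reg\subseteq\ACL^1_\loc(\R^d)$.
\end{proof}

\begin{rem}
Besides $0<p\in\Cont^2$, the proof uses only $\E|X_i|<\infty$ and the
integrability of $\partial_ip$ and $\partial_i^2p$. Finite variance and finite
Fisher information are therefore not needed. Both divergence equations hold
everywhere.
\end{rem}

\begin{example}[Bivariate Gaussian]\label{ex:gauss}
Let $p$ be the centred Gaussian pdf on $\R^2$ with unit variances and
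correlation $r\in(-1,1)$. Here $\tau_1=1$ and
$\rho_1p-\partial_1p=r\,\partial_2p$, so \eqref{eq:formula} gives
\[
  w_2(x)=r-r\,\frac{p(x_1,0)}{p(x_1,x_2)} .
\]
This kernel differs from the row $(1,r)$ of the covariance matrix by a field
annihilated by $\Td{p}$, and it is not $p$-integrable if $r\neq0$. Neither
Definition~\ref{def:kernel} nor Theorem~\ref{th:main} asks for integrability.
Proposition~\ref{prop:int} gives an integrable field, which in this example is
$(1,r)$.
\end{example}

\section{Comparing distributions in Wasserstein distance}\label{sec:wass}

Let $p$ and $q$ be pdfs with open supports $\Omega_q\subseteq\Omega_p$. Let
$\mathcal H$ be the set of $1$-Lipschitz functions on $\Omega_p$, assume that
$\mathcal H\subseteq L^1(p)$, and put
$\mathcal W_1(p,q)=\sup_{h\in\mathcal H}|\E_qh-\E_ph|$. Given a matrix-valued
function $\mathbf F_p$ such that the entries of $p\mathbf F_p$ are in
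$\ACL(\Omega_p)$, set
\[
  \A_pg=\Td{p}(\mathbf F_p^T\nabla g)
  =\langle\Td{p}\mathbf F_p,\nabla g\rangle
   +\langle\mathbf F_p,\nabla^2g\rangle_{\mathrm{HS}},
\]
where $\langle\cdot,\cdot\rangle_{\mathrm{HS}}$ is the Hilbert--Schmidt
product. Define $\A_q$ from $\mathbf F_q$ in the same way. The next statement
and its argument are those of \cite[Theorem~5.1]{MRRS}, with the redundant
assumptions left out.

\begin{theorem}
Let $\mathcal G$ be a class of functions $g$ for which $\A_pg$ and $\A_qg$ are
defined and $q$-integrable. Suppose that for each $h\in\mathcal H$ some
$g\in\mathcal G$ solves $\A_pg=h-\E_ph$. Then
\[
  \mathcal W_1(p,q)\leq
  \sup_{g\in\mathcal G}\bigl|\E_q[(\A_p-\A_q)g]\bigr|
  +\sup_{g\in\mathcal G}
   \Bigl|\int_{\Omega_q}\dv(q\,\mathbf F_q^T\nabla g)\Bigr| .
\]
\end{theorem}

\begin{proof}
For such a pair $h,g$ we have, almost everywhere on $\Omega_q$,
\[
  q\,(h-\E_ph)=q\,(\A_p-\A_q)g+\dv(q\,\mathbf F_q^T\nabla g).
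\]
Both terms on the right are integrable, the last being $q\,\A_qg$. Integrate,
apply the triangle inequality and take the supremum over $h$.
\end{proof}

\appendix

\section{Further remarks about the vector field}\label{sec:app}

Throughout, $p$ is as in Theorem~\ref{th:main}, $d\geq2$ and $i=1$. We write
$x=(t,y)$, $X=(X_1,Y)$ and $w=(1,v)$.

\subsection{Differentiability}

The proof in \cite{MRRS} describes the imported field as continuously
differentiable, which is more than Definition~\ref{def:kernel} requires. The
next result shows that \eqref{eq:formula} loses nothing in this respect.

\begin{prop}\label{prop:C1}
The following are equivalent:
\begin{enumerate}[(i)]
\item $p_1\in\Cont^2(\R)$;
\item the field \eqref{eq:formula} is $\Cont^1$;
\item equation \eqref{eq:field} has a $\Cont^1$ solution.
\end{enumerate}
\end{prop}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Let $(1,v)$
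be a $\Cont^1$ solution. Testing \eqref{eq:field} against a nonnegative,
nonzero $\psi\in\Cont^\infty_{\mathrm c}(\R^{d-1})$ gives
\[
  \rho_1(t)\int p\,\psi\,\dl y
  =\int\bigl(\psi\,\partial_1p-p\,\langle v,\nabla\psi\rangle\bigr)\,\dl y .
\]
Both integrals are $\Cont^1$ in $t$ and the first is positive. Hence $\rho_1$,
and with it $p_1'=\rho_1p_1$, is $\Cont^1$.
\end{proof}

\begin{example}[No $\Cont^1$ solution]
The assumptions of Theorem~\ref{th:main} do not imply (i). Let $\gamma$ be the
standard normal pdf, take a nonzero $b\in\Cont^\infty_{\mathrm c}((1,2))$, and
on $\R^2$ put
\[
  p(t,y)=c\Bigl(\gamma(t)\gamma(y)+\sum_{n\geq1}u_n(t,y)\Bigr),
  \qquad u_n(t,y)=4^{-n}\,b(2^nt)^2\,b(y-n)^2,
\]
with $c$ the normalizing constant. The sum is locally finite, so $p$ is smooth
and positive. The support of $u_n$ has area at most $2^{-n}$ and lies within
distance $n+3$ of the origin. On $\{u_n>0\}$ the functions $u_n$,
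$\norm{\nabla^2u_n}$ and $\norm{\nabla u_n}^2/u_n$ are bounded uniformly in
$n$. Since $\norm{\nabla u}^2/u$ is subadditive in $u$, all the assumptions of
the theorem hold. However, for $1<s<2$,
\[
  p_1''(2^{-n}s)=c\,\gamma''(2^{-n}s)+c\,(b^2)''(s)\int b^2,
\]
so $p_1''$ has no limit at $0$. Thus $\Cont^1$ regularity cannot be added to
the conclusion of Theorem~\ref{th:main}.
\end{example}

\subsection{Integrability}

For the variational problem of \cite{ABBN} one also wants
$\E\norm{w(X)}<\infty$. This can be achieved by a second formula, and it is
here that finite variance and finite Fisher information become useful. The idea
of integrating along segments and averaging against a bump function is due to
Bogovski\u{\i} \cite{Bog}; see \cite{IMOT} for a general treatment.

\begin{prop}\label{prop:int}
The field in Theorem~\ref{th:main} can be chosen so that, for every Borel
function $a\colon\R\to[0,\infty)$,
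\begin{equation}\label{eq:bound}
  \bigl(\E[a(X_1)\norm{v(X)}]\bigr)^2
  \leq\E\bigl[a(X_1)^2(1+\norm Y)^2\bigr]\int\frac{(\partial_1p)^2}{p}
\end{equation}
whenever the right-hand side is finite. In particular $\E\norm{w(X)}<\infty$.
\end{prop}

\begin{proof}
Fix a smooth pdf $\varphi$ supported in the unit ball of $\R^{d-1}$. For
$u\in\Cont^1\cap L^1(\R^{d-1})$ define
\[
  Bu(y)=\int\!\!\int_0^1z\,\varphi(z)\,u(y-sz)\,\dl s\,\dl z
        -\int k(y,z)\,u(z)\,\dl z,
  \qquad k(y,z)=z\int_0^1\varphi(y-sz)\,\dl s .
\]
The set of $s$ with $\norm{y-sz}\leq1$ has length at most $2/\norm z$, so $k$
and its first derivatives in $y$ are bounded. We may therefore differentiate
both integrals under the integral sign. Since
$\dv_y[z\,u(y-sz)]=-\partial_s[u(y-sz)]$, and likewise for $\varphi$,
\begin{equation}\label{eq:divB}
  \dv Bu=(u-u*\varphi)-\Bigl(\varphi\int u-u*\varphi\Bigr)=u-\varphi\int u .
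\end{equation}
Moreover, by Tonelli's theorem,
\begin{equation}\label{eq:L1B}
  \int\norm{Bu}\leq\int(1+\norm z)\,|u(z)|\,\dl z .
\end{equation}

Put $f=\rho_1p-\partial_1p$. By the first part of the proof of
Theorem~\ref{th:main}, each $f(t,\cdot)$ is integrable with integral $0$. Let
$B$ act in $y$ for fixed $t$, and set $v=Bf/p$. Then \eqref{eq:divB} gives
$\dv(pw)=\partial_1p+f=\rho_1p$, and \eqref{eq:product} follows as before.
Expanding the square, we find
\[
  \int\frac{f^2}{p}\,\dl y
  =\int\frac{(\partial_1p)^2}{p}\,\dl y-\frac{(p_1')^2}{p_1}
  \leq\int\frac{(\partial_1p)^2}{p}\,\dl y .
\]
Together with \eqref{eq:L1B} and the Cauchy--Schwarz inequality, this proves
\eqref{eq:bound}.

It remains to check regularity. As $Bf=\rho_1Bp-B\partial_1p$, it suffices to
show that $Bu$ has components in $\Reg$ for $u=p$ and $u=\partial_1p$. The
first term of $Bu$ is $\Cont^1$ in $(t,y)$, because $u$ is $\Cont^1$ and
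$\varphi$ has compact support. For the second term,
$G(t,y)=\int k(y,z)u(t,z)\,\dl z$, let
$L(t)=\int|\partial_1u(t,z)|\,\dl z$, which is integrable on $\R$. By
\eqref{eq:ftc},
\[
  \int|u(t,z)-u(t',z)|\,\dl z\leq\Bigl|\int_t^{t'}L\Bigr|,
\]
and in particular $\sup_t\int|u(t,z)|\,\dl z<\infty$. The bounds on $k$ now
give a constant $C$ such that
\[
  \norm{G(t,y)-G(t',y')}\leq C\Bigl(\Bigl|\int_t^{t'}L\Bigr|+\norm{y-y'}\Bigr).
\]
Hence $G$ is continuous and absolutely continuous on every compact segment,
with $\norm{\partial_eG}\leq C(1+L(t))$ almost everywhere. Its components
therefore lie in $\Reg$.
\end{proof}

\begin{rem}
Taking $a=\tau_1$ shows that the Stein kernel $\tau_1w$ is itself
$p$-integrable if $\tau_1(X_1)(1+\norm Y)$ is square integrable, for instance
if $\tau_1$ is bounded. When $d=2$, the function $Bf(t,\cdot)$ is, for almost
every $t$, an integrable antiderivative of $f(t,\cdot)$. It then equals
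$\int_{-\infty}^yf(t,s)\,\dl s$, and we recover the bivariate kernel of
\cite[Lemma~4.7]{MRRS}.
\end{rem}

\end{document}
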